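\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[The walled Brauer algebra in positive characteristic]{Kazhdan-Lusztig theory for the walled Brauer algebra in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the decomposition numbers of the walled Brauer algebra $B_{r,s}(\delta)$ in characteristic $p\geq 5$ for all $r,s<2p$. They are the values at $1$ of ordinary parabolic Kazhdan-Lusztig polynomials of affine type $A$. For arbitrary $r$ and $s$ the same formula holds for every simple module labelled by two partitions in each of which some residue occurs at most once. This extends the theorem of Cox and De Visscher in characteristic zero, and that of Tange for partitions with all hook lengths less than $p$. We also show that the formula fails in this range for $p=2$ and $p=3$.
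\end{abstract}

\maketitle

\section{Introduction}

The walled Brauer algebra $B_{r,s}(\delta)$ arose as the Schur-Weyl partner of the general linear group acting on the mixed tensor space $V^{\otimes r}\otimes (V^*)^{\otimes s}$ \cite{Tu,Ko,BCH}. Its blocks over $\CC$ were found in \cite{CDDM}, and its decomposition numbers by Cox and De Visscher \cite{CD}, following work of Martin on the Brauer algebra \cite{M}. These numbers can be read off from cap diagrams, and are the values at $1$ of parabolic Kazhdan-Lusztig polynomials. Brundan and Stroppel later accounted for this by a Morita equivalence \cite{BS}.

In characteristic $p$ the problem contains the decomposition problem for the symmetric groups. The tilting character formula of Riche and Williamson \cite{RW} expresses the answer in terms of $p$-Kazhdan-Lusztig polynomials, for which no combinatorial recursion is known. One would therefore like to know how far the ordinary polynomials continue to suffice. The relevant ones are those of affine type $A$, which by a theorem of Rui and Song \cite{RS} give the decomposition numbers of the quantised walled Brauer algebra at a complex root of unity.

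The closest earlier result is due to Tange \cite{T}. He extended the cap diagram formula to characteristic $p$ for pairs of partitions whose hook lengths are all less than $p$, and so found the whole decomposition matrix when $r,s<p$. There are parallel results for the Brauer algebra by Shalile \cite{Sh} and by Li and Tange \cite{LiT}. In all of these the blocks of the symmetric groups that intervene are simple algebras.

Here we will go beyond that situation. Call a partition \emph{thin} if some residue modulo $p$ occurs at most once in its Young diagram. (Tange's hypothesis says that some residue does not occur at all.) Our main result, Theorem \ref{main}, states that for $p\geq 5$ the Kazhdan-Lusztig formula gives the multiplicity, in every cell module, of every simple module labelled by two thin partitions. Partitions of size less than $2p$ are thin, so this determines the whole decomposition matrix for $r,s<2p$. Multiplicities greater than one occur in this range, so cap diagrams alone no longer give the answer.

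The condition $p\geq 5$ is necessary. We do not know the best possible bound on $r$ and $s$, although by Williamson's examples \cite{W} it is $O(p\log^2p)$ for infinitely many $p$. We do not treat the unwalled Brauer algebra.

As in \cite{CD} the argument is an induction using translation functors, but these no longer preserve indecomposability. We apply them instead to the adjustment matrix which compares characteristic $p$ with a complex root of unity. This use of branching rules and row removal goes back to Fayers and Tan \cite{FT,F}, who applied it to blocks of symmetric groups of small weight. The new ingredient is a quadratic identity satisfied by a minimal counterexample. For thin partitions it leaves only a few extremal configurations, which can be excluded directly.

Section \ref{basics} recalls the background and states the main theorem. Section \ref{beads} describes thin partitions by bead diagrams, and Section \ref{trans} collects what we need about translation functors. The quadratic identity is derived in Section \ref{mini}, and the proof is completed in Sections \ref{full} and \ref{ext}. In Section \ref{last} we give an application to tilting modules and discuss the limits of the theorem.

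\section{The walled Brauer algebra and its quantisation}\label{basics}

We work over an algebraically closed field of characteristic $p>0$ and take $\delta$ in the prime field $I=\ZZ/p\ZZ$. (For other $\delta$ the algebra is Morita equivalent to a direct sum of group algebras of products of two symmetric groups; see \cite{B}.) A bipartition $\lambda=(\alpha,\beta)$ has size $|\lambda|=|\alpha|+|\beta|$, and is \emph{regular} if $\alpha$ and $\beta$ are $p$-regular. Let $\Lambda_{r,s}$ be the set of bipartitions with $r-|\alpha|=s-|\beta|\geq 0$.

The algebra $B_{r,s}(\delta)$ has a cell module $\Delta(\mu)$ for each $\mu\in\Lambda_{r,s}$. Its simple modules $L(\lambda)$ are labelled by the regular $\lambda\in\Lambda_{r,s}$, with $(\emptyset,\emptyset)$ omitted if $\delta=0$ and $r=s>0$ \cite{CDDM}. (Some of our references use the transposed labelling.) We set
$$D_{\lambda\mu}=[\Delta(\mu):L(\lambda)].$$

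Choose a positive integer $n\equiv\delta \pmod p$, and identify $(\alpha,\beta)$ with the dominant weight $(\alpha_1,\alpha_2,\ldots,0,\ldots,0,\ldots,-\beta_2,-\beta_1)$ of $\GL_n$. Until Section \ref{last}, $n$ is large compared with all the bipartitions under consideration. Write $T(\lambda)$ and $\nabla(\lambda)$ for the indecomposable tilting and induced modules. Let $\zeta\in\CC$ have order $p$ (or $4$ if $p=2$), and write $T_\zeta(\lambda)$ and $\nabla_\zeta(\lambda)$ for the corresponding modules for the quantum group at $\zeta$.

The quantised walled Brauer algebra $B_{r,s}(n;v)$ is free over $\ZZ[v^{\pm1}]$. After any specialisation it maps onto the endomorphism algebra of mixed tensor space, isomorphically if $n\geq r+s$ \cite{DDS}. We have $D_{\lambda\mu}=(T(\lambda):\nabla(\mu))$, and in the same way the decomposition numbers of $B_{r,s}(n;\zeta)$ over $\CC$ are the $(T_\zeta(\lambda):\nabla_\zeta(\mu))$; see \cite[Section 5]{RS} and \cite[Section 8]{T}. For regular $\lambda$ we form the sums
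$$P(\lambda)=\sum_\mu (T(\lambda):\nabla(\mu))\,\mu\qquad\text{and}\qquad G(\lambda)=\sum_\mu (T_\zeta(\lambda):\nabla_\zeta(\mu))\,\mu.$$
We abbreviate $P(\alpha,\emptyset)$ to $P(\alpha)$, and similarly for $G$.

Adding a large multiple of $p$ to every entry turns our weights into partitions with $n$ parts. Let
$$G_q(\lambda)=\sum_\mu d_{\lambda\mu}(q)\,\mu$$
be the corresponding Leclerc-Thibon canonical basis vector in the Fock space for $U_q(\widehat{\mathfrak{sl}}_p)$ \cite{LT}, with the partitions having more than $n$ parts discarded. The $d_{\lambda\mu}(q)$ are parabolic Kazhdan-Lusztig polynomials of affine type $A$, with $d_{\lambda\lambda}(q)=1$ and $d_{\lambda\mu}(q)\in q\NN[q]$ for $\mu\neq\lambda$. Setting $q=1$ in $G_q(\lambda)$ gives $G(\lambda)$; see \cite{VV} and \cite[Section 4.2]{D2}.

The box in row $h$ and column $l$ has \emph{content} $l-h$. Its \emph{residue} in $I$ is $l-h$ if it lies in the first component of a bipartition, and $h-l-\delta$ if it lies in the second. Let $m_i(\alpha)$ be the number of boxes of residue $i$ in $\alpha$, and put $m(\alpha)=(m_i(\alpha))_{i\in I}$. Thus $\alpha$ is thin if $m_z(\alpha)\leq1$ for some $z\in I$. A bipartition is thin if both its components are. We will prove

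\begin{thm}\label{main}
Let $p\geq5$, and let $L(\lambda)$ be a simple $B_{r,s}(\delta)$-module with $\lambda$ thin. Then
$$D_{\lambda\mu}=d_{\lambda\mu}(1)$$
for all $\mu\in\Lambda_{r,s}$. In particular this formula gives all the decomposition numbers of $B_{r,s}(\delta)$ when $r,s<2p$.
\end{thm}

In other words, we must show that $P(\lambda)=G(\lambda)$ for thin regular $\lambda$. Take a complete discrete valuation ring of characteristic zero which contains $\zeta$ and has our ground field as residue field. Over this ring $B_{r,s}(n;\zeta)$ reduces to $B_{r,s}(\delta)$. Lifting idempotents therefore gives
$$P(\lambda)=\sum_{\mu\ \text{regular}}A_{\lambda\mu}G(\mu)\qquad\text{with } A_{\lambda\mu}\in\NN \text{ and } A_{\lambda\lambda}=1.$$
We call $(A_{\lambda\mu})$ the \emph{adjustment matrix}. From now until Section \ref{last} we assume that $p\geq 5$, and we always write $\lambda=(\alpha,\beta)$ and $\mu=(\alpha',\beta')$.

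\begin{prop}\label{adj}
Let $\lambda$ be regular.\\
(i) Suppose that $\mu$ occurs in $P(\lambda)$, as it does if $A_{\lambda\mu}\neq0$. Then $\alpha'$ is contained in a term of $P(\alpha)$, and $\beta'$ in a term of $P(\beta)$. Moreover
$$m(\alpha)-m(\alpha')=m(\beta)-m(\beta')\in\NN^I.$$
(ii) The terms of size $|\lambda|$ in $P(\lambda)$ form the product $P(\alpha)\otimes P(\beta)$. The same holds for $G$ and $G_q$.\\
(iii) If $\alpha_1=\alpha'_1$, then $A_{\lambda\mu}$ is unchanged on deleting the first rows of $\alpha$ and $\alpha'$ and replacing $\delta$ by $\delta-1$.\\
(iv) $A_{\lambda\mu}$ is unchanged on exchanging the two components of both $\lambda$ and $\mu$.\\
(v) Transposing all partitions sends the set of vectors $P(\lambda)$ for $\delta$ to the corresponding set for $-\delta$. The same holds for $G$.
\end{prop}

\begin{proof}
(i) The module $T(\lambda)$ is a summand of $T(\alpha,\emptyset)\otimes T(\emptyset,\beta)$. The factors of $\nabla(\sigma,\emptyset)\otimes\nabla(\emptyset,\tau)$ are labelled by pairs contained in $(\sigma,\tau)$ \cite{Ko}, which gives the containments. The rest follows from the linkage principle.

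(ii) and (iii) These follow by truncating tilting modules to a Levi subgroup; see \cite[Proposition 1.5]{D1}. The corresponding factorisation of the $d_{\lambda\mu}(q)$ is proved in \cite{CMT}.

(iv) Take dual modules.

(v) Send each tangle to its mirror image, with a factor $-1$ for each crossing and each cap. This defines an isomorphism $B_{r,s}(n;v)\cong B_{r,s}(-n;v)$ which maps each Hecke generator $g$ to $-g^{-1}$. It therefore transposes the labels of the simple modules over ${\mathbb Q}(v)$. Cell modules are specialisations of lattices in these simple modules, and the claim follows.
\end{proof}

Write $w(\alpha)$ for the $p$-weight of $\alpha$. The following case of James' conjecture is classical in weights $0$ and $1$. It is due to Richards \cite{Ri} in weight $2$ and to Fayers \cite{F} in weight $3$.

\begin{thm}\label{james}
If $p\geq5$ and $\alpha$ is $p$-regular with $w(\alpha)\leq3$, then $P(\alpha)=G(\alpha)$.
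\end{thm}

\section{Bead diagrams}\label{beads}

We will use the abacus \cite[Section 2.7]{JK} in the following form. The diagram of a first component $\alpha$ has beads at the integers $\alpha_h-h+1$ for $h\geq1$, and gaps elsewhere. The diagram of a second component $\beta$ has beads at the integers $h-\beta_h-n$. Moving a bead from $c$ to $c+1$ adds a box of residue $c$ to $\alpha$, or removes such a box from $\beta$. The two conventions are mirror images, and we will state most facts only for first components.

For $c\in\ZZ$ let $x_c$ be the number of beads of $\alpha$ in $\{c,c+p,\ldots\}$ minus the number of gaps in $\{c-p,c-2p,\ldots\}$. Let $y_c$ be the number of beads of $\beta$ in $\{c,c-p,\ldots\}$ minus the number of gaps in $\{c+p,c+2p,\ldots\}$. Then $x_{c+p}=x_c-1$ and $y_{c+p}=y_c+1$. The sequences $x$ and $y$ determine, and are determined by, the $p$-cores of $\alpha$ and $\beta$. For $i\in I$ put
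$$\xi_i=x_i-x_{i+1},\qquad \eta_i=y_{i+1}-y_i,\qquad \theta_i=\xi_i+\eta_i.$$
Note that $\sum_i\theta_i=2$. The integer $\xi_i$ is the number of addable minus the number of removable $i$-boxes of $\alpha$, and
\begin{equation}\label{xi}
\xi_i=\delta_{i,0}+m_{i-1}(\alpha)-2m_i(\alpha)+m_{i+1}(\alpha).
\end{equation}
Primes will denote the same quantities for $\mu$.

For $\gamma\in\ZZ^I$ define
$$g_c=\gamma_c-\gamma_{c-1},\qquad (C\gamma)_i=g_i-g_{i+1},\qquad Q(\gamma)=\tfrac12\sum_{c\in I}g_c^2.$$
Recall that $w(\alpha)=m_0(\alpha)-Q(m(\alpha))$. Hence if $m(\alpha')=m(\alpha)-\gamma$ and $m(\beta')=m(\beta)-\gamma$ then
\begin{equation}\label{shift}
x'=x+g,\qquad y'=y-g,\qquad \xi'=\xi+C\gamma,\qquad \eta'=\eta+C\gamma
\end{equation}
and
\begin{equation}\label{wt}
w(\alpha)-w(\alpha')=\xi\cdot\gamma+Q(\gamma),\qquad w(\beta)-w(\beta')=\eta\cdot\gamma+Q(\gamma).
\end{equation}

Let $\alpha$ be $p$-regular. List its addable and removable $i$-boxes from the first row downwards, and repeatedly cancel an addable box followed by a removable one. Let $\eps_i(\alpha)$ and $\ph_i(\alpha)$ be the numbers of removable and addable boxes that remain, and put
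$$s_i(\alpha)=(\eps_i(\alpha),\ph_i(\alpha)).$$
The crystal operator $\tilde e_i$ removes the last remaining removable box, and $\tilde f_i$ adds the first remaining addable one \cite{K}. We have $\xi_i=\ph_i(\alpha)-\eps_i(\alpha)$, and (\ref{wt}) gives
\begin{equation}\label{string}
w(\alpha)-\eps_i(\alpha)\ph_i(\alpha)=w\big(\tilde e_i^{\,\eps_i(\alpha)}\alpha\big)=w\big(\tilde f_i^{\,\ph_i(\alpha)}\alpha\big)\geq0.
\end{equation}

Next we recall the blocks of weight one. Call a bead of a core $\kappa$ a \emph{top bead} if it is the rightmost one in its class modulo $p$. Moving a top bead $u$ to $u+p$ gives a partition $\kappa^u$. These $p$ partitions form the block of weight one with core $\kappa$, and they increase with $u$ in the dominance order. All but the smallest are $p$-regular. If $\alpha$ is one of the $p$-regular ones and $\alpha^-$ is its predecessor then
$$P(\alpha)=\alpha+\alpha^-\qquad\text{and}\qquad G_q(\alpha)=\alpha+q\alpha^-.$$

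For a core we put $\alpha^-=\alpha$. In either case let $\alpha^*$ be the transpose of $\alpha^-$. This is the image of $\alpha$ under the Mullineux map, so $s_{-i}(\alpha^*)=s_i(\alpha)$ \cite{K}. If all four components have weight at most one, then Proposition \ref{adj}(ii) and (v) show that $A_{\lambda\mu}=A_{\lambda^*\mu^*}$, where the right-hand side is computed for $-\delta$. We refer to the passage from $(\lambda,\mu)$ to $(\lambda^*,\mu^*)$ as \emph{transposing}.

\begin{lem}\label{contain}
Let $c<c'<c+p$ be top beads of a core $\kappa$, and obtain $\sigma$ from $\kappa$ by moving $c'$ to $c+p$. If $\sigma\subseteq\kappa^u$ then $c\leq u\leq c'$.
\end{lem}

\begin{proof}
The boxes of $\sigma/\kappa$ have contents $c',\ldots,c+p-1$, and those of $\kappa^u/\kappa$ have contents $u,\ldots,u+p-1$.
\end{proof}

Now suppose that $m_z(\alpha)\leq 1$. Cut $\ZZ$ between $c$ and $c+1$ for every $c\equiv z$, and call the resulting intervals \emph{levels}. The number of boxes of content $c$ is the number of beads to the right of $c$ if $c\geq0$, and the number of gaps weakly to the left of $c$ if $c\leq 0$. Hence there is a level $W$, the \emph{window}, as follows.
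\begin{enumerate}
\item If $m_z(\alpha)=0$, there are only beads to the left of $W$ and only gaps to its right. Then $x_c\in\{0,1\}$ for $c\in W$.
\item If the $z$-box lies in the first row, the only exception to this pattern is one bead in $W+p$. We call this bead the \emph{outlier} and say that $\alpha$ is of \emph{arm type}.
\item If the $z$-box lies in the first column, the only exception is one gap in $W-p$. We say that $\alpha$ is of \emph{leg type}.
\end{enumerate}
A box which is alone on its diagonal lies in the first row or column, so these cases are exhaustive. For $z\neq0$ the window is always the level containing $0$ and $1$.

\begin{example}
Take $p=5$ and $\alpha=(6,3)$, with beads at $6,2,-2,-3,\ldots$. The residue $z=2$ occurs once, in the first row. The window is $\{-2,\ldots,2\}$ and the outlier is at $6$.
\end{example}

We call a residue $i$ \emph{heavy} for $\alpha$ if $s_i(\alpha)$ is $(2,0)$ or $(1,1)$.

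\begin{lem}\label{thin}
Let $\alpha$ be $p$-regular with $m_z(\alpha)\leq1$.\\
(i) We have $w(\alpha)\leq1$. If $w(\alpha)=1$ then the core of $\alpha$ has no $z$-box, $|\xi_i|\leq1$ for $i\neq z$, and $0\leq\xi_z\leq2$. If further $\xi_z=2$, then the core has a bead at the right-hand end of its window.\\
(ii) Either $\eps_i(\alpha)=0$, or $s_i(\alpha)$ is $(1,0)$, $(2,0)$ or $(1,1)$. The value $(2,0)$ forces $w(\alpha)=0$, and the value $(1,1)$ forces $w(\alpha)=1$.\\
(iii) If $\alpha$ is of leg type then $\alpha^*$ is of arm type (for $-z$).\\
(iv) At most one residue $i$ is heavy for $\alpha$. If there is one then $m_z(\alpha)=1$, and in arm type the position of the outlier is congruent to $i+1$.\\
(v) If $s_i(\alpha)=(0,1)$ then $\tilde f_i\alpha$ is thin.
\end{lem}

\begin{proof}
(i) A rim $p$-hook contains every residue. The assertions about $\xi$ can be read off from the window of the core.

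(ii) There is at most one removable $z$-box, and for $i\neq z$ at most two levels contribute an addable or removable $i$-box. So $\eps_i(\alpha)\leq2$, and the rest follows from (\ref{string}) and (i).

(iii) The first column of $\alpha^-$ is at least as long as that of $\alpha$, so it contains the $z$-box.

(iv) If $m_z(\alpha)=0$ then no residue is heavy. By (iii) we may therefore assume arm type. Let $i$ be heavy. If $i\neq z$ then both $W$ and $W+p$ contribute an $i$-box, and the one from $W+p$ is removable. If $i=z$ then the unique $z$-box is removable. In both cases the outlier is at a position congruent to $i+1$, and this determines $i$.

(v) This is clear if some residue other than $i$ occurs at most once. Otherwise $m_{i\pm1}(\alpha)\geq2$ and $m_i(\alpha)\leq1$, and (\ref{xi}) gives $\xi_i\geq2$, a contradiction.
\end{proof}

\section{Translation functors}\label{trans}

Tensoring with $V$ or $V^*$ and projecting onto linkage classes gives functors $F_i$ and $E_i$ for $i\in I$, which preserve tilting modules. On bipartitions, $F_i$ is the sum of all ways of adding an $i$-box to $\alpha$ or removing one from $\beta$, and $E_i$ does the reverse.

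The modules for the oriented Brauer and oriented skein categories, whose endomorphism algebras are our two families of algebras, form tensor product categorifications of a highest and a lowest weight module \cite{B,GRS}. In both cases the crystal on the simple modules is therefore given by the tensor product rule \cite{LW}. Explicitly, put $t=\ph_i(\beta)-\ph_i(\alpha)$ and $t_\pm=\max(\pm t,0)$. The distances from $\lambda$ to the two ends of its $i$-string are
$$e_i(\lambda)=\eps_i(\alpha)+t_+\qquad\text{and}\qquad f_i(\lambda)=\eps_i(\beta)+t_-,$$
and these ends are
$$\hat E_i\lambda=\big(\tilde e_i^{\,\eps_i(\alpha)}\alpha,\ \tilde f_i^{\,t_+}\beta\big)\qquad\text{and}\qquad \hat F_i\lambda=\big(\tilde f_i^{\,t_-}\alpha,\ \tilde e_i^{\,\eps_i(\beta)}\beta\big).$$
The next result is the analogue of the reduction used in \cite{FT}.

\begin{prop}\label{move}
Suppose that $A_{\lambda\mu}\neq0$ and $\lambda\neq\mu$. Then
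$$e_i(\mu)-e_i(\lambda)=f_i(\mu)-f_i(\lambda)\geq0.$$
If this number is zero, then applying $\hat E_i$ to both $\lambda$ and $\mu$ gives two distinct bipartitions with the same entry in the adjustment matrix. The same is true for $\hat F_i$.
\end{prop}

\begin{proof}
We have $f_i(\lambda)-e_i(\lambda)=\xi_i-\eta_i$, so the equality follows from (\ref{shift}). Put $e=e_i(\lambda)$. By \cite[Proposition 5.20]{CR}, the divided power $E_i^{(e)}$ kills $L(\nu)$ if $e_i(\nu)<e$, and takes it to $L(\hat E_i\nu)$ if $e_i(\nu)=e$. By adjunction, the coefficient of $P(\nu)$ in $F_i^{(e)}P(\pi)$ is zero if $e_i(\nu)<e$, and is $\delta_{\pi,\hat E_i\nu}$ if $e_i(\nu)=e$. The same holds for $G$.

Now expand $F_i^{(e)}P(\hat E_i\lambda)$ in the basis $G$. Only vectors $G(\nu)$ with $e_i(\nu)\geq e$ occur, and $P(\lambda)$ is a summand, so the inequality follows. Suppose that $e_i(\mu)=e$. Then the coefficient of $G(\mu)$ is $A_{\hat E_i\lambda,\hat E_i\mu}$. It is also $A_{\lambda\mu}$, because every other summand $P(\nu)$ has $e_i(\nu)>e$, and so does not involve $G(\mu)$ by the inequality just proved. Finally, a bipartition is determined by its image under $\hat E_i$ and the value of $e_i$. The argument for $\hat F_i$ is the same.
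\end{proof}

We will also need the action of $F_i$ on the $q$-deformed Fock space. Place the diagram of $\alpha$ to the right of the diagram of $\beta$. For $c\equiv i$, give the pair of positions $(c,c+1)$ the sign $+1$ if it is a bead followed by a gap, $-1$ if it is a gap followed by a bead, and $0$ otherwise. Then $F_i$ is the sum of all moves of a bead from some $c\equiv i$ to $c+1$. Each move has coefficient $q^d$, where its \emph{degree} $d$ is the sum of the signs of the pairs further to the right.

The vectors $G_q(\lambda)$ come from Lusztig's canonical basis of the Hall algebra of the cyclic quiver \cite{VV,Sc}, so we have the following positivity.

\begin{thm}\label{pos}
The vector $F_iG_q(\lambda)$ is a linear combination of the $G_q(\nu)$ whose coefficients lie in $\NN[q,q^{-1}]$ and are invariant under $q\mapsto q^{-1}$.
\end{thm}

\section{Minimal counterexamples}\label{mini}

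A \emph{counterexample} will mean a value of $\delta$ together with regular bipartitions $\lambda\neq\mu$ such that $\lambda$ is thin and $A_{\lambda\mu}\neq0$. It is \emph{minimal} if $|\lambda|$ is as small as possible. To prove Theorem \ref{main} we suppose that $(\lambda,\mu)$ is a minimal counterexample and look for a contradiction. Put
$$\gamma=m(\alpha)-m(\alpha'),\qquad S=\{i\in I:\gamma_i>0\},\qquad M=\max_i\gamma_i.$$
By Proposition \ref{adj}(i), $\mu$ is thin. By Proposition \ref{adj}(ii) and Theorem \ref{james}, $M\geq1$. Exchanging the components, or transposing, gives another minimal counterexample.

\begin{lem}\label{rows}
(i) We have $\alpha_1>\alpha'_1$, and the first column of $\alpha^-$ is longer than that of $(\alpha')^-$. The same holds for $\beta$ and $\beta'$.\\
(ii) Let $i\in S$ be heavy for $\alpha'$, and let $m_z(\alpha)\leq1$. Then $z\notin S$ and $\xi_i\geq-1$. If $\alpha'$ is of arm type then so is $\alpha$, with the same window and with its outlier strictly further to the right.
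\end{lem}

\begin{proof}
(i) Proposition \ref{adj}(i) gives $\alpha_1\geq\alpha'_1$, and equality would produce a smaller counterexample by Proposition \ref{adj}(iii). The other assertions follow by symmetry.

(ii) By Lemma \ref{thin}(iv) we have $m_z(\alpha')=1$, so $z\notin S$ and $i\neq z$. After transposing we may assume that $\alpha'$ is of arm type. The last assertion then follows from (i). The outlier of $\alpha$ has passed the positions congruent to $i$ and $i+1$ in its level. So only the window of $\alpha$ can contribute a removable $i$-box, and $\xi_i\geq-1$.
\end{proof}

We say that $i$ is \emph{blocked} if $e_i(\mu)>e_i(\lambda)$ and $e_i(\lambda)+f_i(\lambda)>0$.

\begin{lem}\label{free}
Suppose that $i$ is not blocked. If $\eps_i(\alpha)>0$ then $\ph_i(\beta)>\ph_i(\alpha)$ and $\eps_i(\beta)=0$. The same holds with $\alpha$ and $\beta$ exchanged. Moreover $\theta_i\geq0$.
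\end{lem}

\begin{proof}
If $\eps_i(\alpha)>0$ and $\ph_i(\beta)\leq\ph_i(\alpha)$, then $\hat E_i$ only removes boxes from $\lambda$, and Proposition \ref{move} gives a smaller counterexample. In the same way $\eps_i(\beta)>0$ forces $\ph_i(\alpha)>\ph_i(\beta)$. The first assertions follow.

Suppose that $\theta_i<0$, say with $\xi_i<0$. Then $0<\ph_i(\beta)=\eta_i<-\xi_i\leq2$, so $s_i(\alpha)=(2,0)$ and $s_i(\beta)=(0,1)$. Now $\hat E_i$ removes two boxes from $\alpha$ and adds one to $\beta$. The result is thin by Lemma \ref{thin}(v), so again we have a smaller counterexample.
\end{proof}

We say that $i$ is \emph{critical} if $i\in S$ and $\theta_i<0$. By the lemma, critical residues are blocked.

\begin{lem}\label{table}
If $i$ is blocked then, up to exchanging the components, the first three columns of some row of the following table describe $\mu$. In particular $i$ is heavy for $\alpha'$ or for $\beta'$. If $i$ is critical then the last row does not occur, and the remaining columns also apply.
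$$\begin{array}{ccc|cc}
s_i(\alpha')&s_i(\beta')&e_i(\mu)+f_i(\mu)&(C\gamma)_i&(\xi_i,\eta_i)\\ \hline
(2,0)&(1,0)&3&-1&(-1,0)\\
(1,1)&(1,0)&3&0&(0,-1)\\
(2,0)&(2,0)&4&-1&(-1,-1)\\
(2,0)&(1,1)&4&&
\end{array}$$
\end{lem}

\begin{proof}
Both $e_i(\mu)$ and $f_i(\mu)$ are positive, and their sum is at least $3$. Suppose that $\eps_i(\alpha')=0$. Then $\ph_i(\beta')>\ph_i(\alpha')$ and $\eps_i(\beta')=f_i(\mu)>0$. By Lemma \ref{thin}(ii) we get $s_i(\beta')=(1,1)$, and the sum is only $2$. So $\eps_i(\alpha')>0$, and similarly $\eps_i(\beta')>0$. The sum is also $2$ if $s_i(\alpha')$ and $s_i(\beta')$ are both $(1,0)$ or both $(1,1)$. This leaves the four rows.

Now let $i$ be critical. We have
$$0>\theta_i\geq-e_i(\lambda)-f_i(\lambda)\geq 2-e_i(\mu)-f_i(\mu),$$
and $\theta_i=\theta'_i-2(C\gamma)_i$. These conditions determine $\theta_i$ and $(C\gamma)_i$, and then (\ref{shift}) determines $\xi_i$ and $\eta_i$. In the last row we would get $\xi_i=-2$, contrary to Lemma \ref{rows}(ii).
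\end{proof}

Put $h(\alpha)=\gamma_i$ if $\alpha'$ has a heavy residue $i$ which is critical, and $h(\alpha)=0$ otherwise. Set
$$H(\alpha)=h(\alpha)+w(\alpha)-w(\alpha'),$$
and define $h(\beta)$ and $H(\beta)$ in the same way.

\begin{prop}\label{key}
We have
\begin{equation}\label{quad}
2Q(\gamma)+\sum_{\theta_i>0}\theta_i\gamma_i=H(\alpha)+H(\beta).
\end{equation}
Moreover $H(\alpha)\leq M$. If equality holds then $w(\alpha)=1$ and we are in one of the following cases.
\begin{enumerate}
\item[(E0)] $M=1$, $h(\alpha)=0$, and $\alpha'$ is a core.
\item[(E1)] $\alpha'$ is a core, and $s_i(\alpha')=(2,0)$ for a critical $i$ with $\gamma_i=M-1>0$.
\item[(E2)] $w(\alpha')=1$, and $s_i(\alpha')=(1,1)$ for a critical $i$ with $\gamma_i=M$.
\end{enumerate}
The same holds for $\beta$.
\end{prop}

\begin{proof}
At a critical residue $i$, the table shows that $-\theta_i$ is the number of components of $\mu$ for which $i$ is heavy. Adding the two equations in (\ref{wt}) therefore gives (\ref{quad}).

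If $h(\alpha)=0$ then $H(\alpha)\leq1\leq M$. If $s_i(\alpha')=(2,0)$ with $i$ critical, then $(C\gamma)_i<0$ and so $\gamma_i\leq M-1$. If $s_i(\alpha')=(1,1)$ then $w(\alpha')=1$. The bound and the cases of equality follow.
\end{proof}

\section{The case of full support}\label{full}

We first deal with the possibility that every residue occurs in $\gamma$. It is here that the primes $2$ and $3$ have to be excluded.

\begin{prop}\label{notfull}
In a minimal counterexample $S\neq I$.
\end{prop}

\begin{proof}
Suppose that $S=I$. Then each of $\alpha'$ and $\beta'$ misses a residue, so both are cores without heavy residues. No residue is blocked, and hence all $\theta_i\geq0$. As $\sum_i\theta_i=2$, the left-hand side of (\ref{quad}) is at least $2Q(\gamma)+2$, while the right-hand side is at most $2$. It follows that $\gamma=(1,\ldots,1)$. Thus $\alpha$ and $\beta$ have weight one, with cores $\alpha'$ and $\beta'$.

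The sequence of pairs $(x_c,y_c)$ has two properties. First, $x_c-y_c$ is weakly decreasing in $c$, because $\theta\geq0$. Second,
\begin{equation}\label{three}
x_c=x_{c'}\quad\text{implies}\quad |y_c-y_{c'}|\leq3.
\end{equation}
Indeed, $x$ takes values in $\{-l,1-l\}$ on the translate by $lp$ of the window of $\alpha'$, so $x_c=x_{c'}$ gives $|c-c'|<2p$. Likewise $y$ takes values in $\{l,l+1\}$ on the translate by $lp$ of the window of $\beta'$, and the values of $l$ for $c$ and $c'$ differ by at most $2$.

We will now use Proposition \ref{move} to reduce $\alpha$ to $\emptyset$, no longer requiring the partitions to be thin. We keep the same notation for the current pair.

\noindent{\bf Step 1:} As long as some $\xi_i$ is negative we apply $\hat E_i$. We claim that this is allowed, that it preserves $\gamma$ and all four weights, and that it interchanges the pairs $(x_c,y_c)$ and $(x_{c+1},y_{c+1})$ for each $c\equiv i$.

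By induction, two pairs which have changed places have the larger $x$ on the left. So if $x_i<x_{i+1}$ then these two pairs are in their original order, and the first property gives $\eta_i>0$. By (\ref{string}) we have $s_i(\alpha)=s_i(\alpha')=(-\xi_i,0)$ and $s_i(\beta)=s_i(\beta')=(0,\eta_i)$, which proves the claim. The process stops with $\alpha'=\emptyset$ and $|\alpha|=p$, and (\ref{three}) still holds.

\noindent{\bf Step 2:} Choose $i$ with $\eps_i(\alpha)>0$. As $\xi_i\geq0$ we have $s_i(\alpha)=(1,1)$ and $s_i(\alpha')=(0,0)$. Then $\ph_i(\beta')=e_i(\mu)\geq e_i(\lambda)>0$, so $s_i(\beta)=s_i(\beta')=(0,\eta_i)$ and $e_i(\lambda)=e_i(\mu)=\eta_i$. By (\ref{three}) we have $\eta_i\leq3$. Apply $\hat E_i$. Now $\alpha$ is a hook of size $p-1$, $\alpha'$ is empty, and $\beta'$ is a core. By (\ref{string}) the weight of $\beta$ has increased by $\eta_i-1$, so it is at most $3$.

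\noindent{\bf Step 3:} Let $i$ be the residue of a removable box of $\alpha$, so that $s_i(\alpha)=(1,0)$. Since $e_i(\mu)>0$ and $\alpha'=\emptyset$, we have $\ph_i(\beta')>\ph_i(\alpha')$. As $\beta'$ is a core this gives $f_i(\mu)=0$. Hence $f_i(\lambda)=0$, and we may apply $\hat E_i$. This removes the box from $\alpha$, and by (\ref{string}) it does not increase $w(\beta)$. If $i\neq0$ then $\ph_i(\alpha')=0$, so $\beta'$ remains a core. The only $0$-box of $\alpha$ is the last to be removed, so we can continue until $\alpha$ is empty.

We end with $A_{(\emptyset,\beta),(\emptyset,\beta')}\neq0$, where $\beta\neq\beta'$ and $w(\beta)\leq3$. This contradicts Theorem \ref{james}.
\end{proof}

\section{The extremal configurations}\label{ext}

In every minimal counterexample some $\gamma_i$ is now known to vanish. Therefore
$$2Q(\gamma)=\sum_cg_c^2\geq\sum_c|g_c|\geq2M,$$
and all the inequalities here and in Proposition \ref{key} are equalities. This has the following consequences.
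\begin{enumerate}
\item We have $Q(\gamma)=M$, and $S$ is a cyclic interval. Translating all positions and residues, we will write $S=\{1,\ldots,N-1\}$ with $2\leq N\leq p$. The diagrams of the two components may still be translated separately by multiples of $p$.
\item The sequence $g_1,\ldots,g_N$ has entries in $\{0,\pm1\}$, and every $1$ precedes every $-1$.
\item We have $\theta_i=0$ for every non-critical $i\in S$.
\item We have $w(\alpha)=w(\beta)=1$, and each component is in one of the cases (E0), (E1), (E2). In particular, a residue at which $s_i(\alpha')$ or $s_i(\beta')$ equals $(1,1)$ is critical.
\end{enumerate}
Also (\ref{wt}) becomes
\begin{equation}\label{alpha}
-\xi\cdot\gamma=M-1+w(\alpha').
\end{equation}

Among the minimal counterexamples with $w(\alpha')\geq w(\beta')$ we now choose one with $|\alpha|$ as small as possible. Transposing respects this choice.

\begin{lem}\label{norm}
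(i) If $\eps_i(\alpha)>0$ and $i$ is not blocked then $\eta_i=2$.\\
(ii) If $i\in S$ is not critical then $\xi_i\geq0$.\\
(iii) We have $w(\alpha')=w(\beta')$.
\end{lem}

\begin{proof}
(i) By Lemmas \ref{free} and \ref{thin}, the only other possibility is that $s_i(\alpha)=(1,0)$ and $s_i(\beta)=(0,1)$. Then $\hat E_i$ removes a box from $\alpha$ and adds one to $\beta$. By Lemma \ref{thin}(v) this gives a minimal counterexample with smaller $|\alpha|$. We have a contradiction once we know that $\hat E_i$ preserves $w(\alpha')$ and $w(\beta')$.

We have $e_i(\mu)=2$ and $f_i(\mu)=0$, so $\eps_i(\beta')=0$. If $\ph_i(\alpha')=0$ then the weights are preserved by (\ref{string}). Suppose that $\ph_i(\alpha')>0$. As $i$ is not critical, $s_i(\alpha')\neq(1,1)$, and so $\eps_i(\alpha')=0$. The second component of $\hat E_i\mu$ then has $s_i=(2,\ph_i(\alpha'))$. But this partition is thin, contrary to Lemma \ref{thin}(ii).

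(ii) If $\xi_i<0$ then, as $\theta_i=0$, we have $s_i(\alpha)=(1,0)$ and $s_i(\beta)=(0,1)$. By (i) the residue $i$ is blocked, so $e_i(\mu)\geq3$. This happens only in the last row of the table in Lemma \ref{table}. That row contains an entry $(1,1)$, so $i$ would be critical.

(iii) Otherwise $\alpha'$ has weight one and $\beta'$ is a core. Then $s_i(\alpha')$ is never $(2,0)$ and $s_i(\beta')$ is never $(1,1)$, so the table gives $\xi_i=0$ at every critical residue. By (ii) we get $\xi\cdot\gamma\geq0$, contrary to (\ref{alpha}).
\end{proof}

It follows that both components are in the same one of the three cases.

\begin{lem}\label{zero}
Case (E0) does not occur.
\end{lem}

\begin{proof}
In this case there are no critical residues. By Lemma \ref{norm}(ii) and (\ref{alpha}) we have $\xi_i=\eta_i=0$ for all $i\in S$. For such $i$ the core $\alpha'$ has $\xi'_i=(C\gamma)_i\geq0$, so $\eps_i(\alpha')=0$ and $i$ is not blocked. Lemma \ref{norm}(i) now shows that $\eps_i(\alpha)=0$ for all $i\in S$.

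Since $x_1=\cdots=x_N$, we may assume that $1,\ldots,N$ are top beads of the core $\kappa$ of $\alpha$. By (\ref{shift}), $\alpha'$ is obtained from $\kappa$ by moving $N$ to $1+p$. By Proposition \ref{adj}(i) and Lemma \ref{contain}, one of $\alpha$ and $\alpha^-$ is $\kappa^u$ with $1\leq u\leq N$. But $\eps_{u-1}(\kappa^u)=1$ for $2\leq u\leq N$. So either $\alpha=\kappa^1$ or $\alpha^-=\kappa^N$.

In the first case $\alpha'$ is obtained from $\alpha$ by moving $N$ to $1$, which does not affect the rightmost bead. In the second it is obtained from $\alpha^-$ by moving $N+p$ to $1+p$, which does not affect the leftmost gap. Both contradict Lemma \ref{rows}(i).
\end{proof}

In the two remaining cases let $i$ and $j$ be the heavy residues of $\alpha'$ and $\beta'$. They are critical, and no other residue is blocked. After transposing if necessary, we assume that $\alpha'$ is of arm type. Put
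$$(a,b)=(i,j)\ \text{ in case (E1)},\qquad (a,b)=(j,i)\ \text{ in case (E2)}.$$
The table shows that $\xi_a=\eta_b=-1$, and that $\xi_b=\eta_a=0$ if $a\neq b$. As $\gamma_a$ equals the right-hand side of (\ref{alpha}), Lemma \ref{norm}(ii) shows that $\xi$ vanishes on $S\setminus\{a\}$. Hence $\eta$ vanishes on $S\setminus\{b\}$.

In particular the core of $\alpha$ is non-empty, so it has the same window as $\alpha$ and $\alpha'$, and similarly for $\beta$. By Lemma \ref{rows}(ii) we may arrange that the positions $1,\ldots,N$ lie in the window, for each component. Then
\begin{equation}\label{xy}
(x_1,\ldots,x_N)=(0^a,1^{N-a})\qquad\text{and}\qquad(y_1,\ldots,y_N)=(1^b,0^{N-b}).
\end{equation}
We say that an outlier is \emph{in column $c$} if it is at $c+p$ in a first component, or at $c-p$ in a second component.

\begin{lem}\label{shape}
We have $a<b$, and $\alpha$, $\beta$, $\alpha'$, $\beta'$ are all of arm type. The outliers of $\alpha'$ and $\beta'$ are in columns $i+1$ and $j$. The outlier of $\alpha$ is in a column greater than $N$, and that of $\beta$ in a column less than $1$.
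\end{lem}

\begin{proof}
By Lemmas \ref{thin}(iv) and \ref{rows}(ii), the outlier of $\alpha'$ is in column $i+1$, and $\alpha$ has an outlier in some column $k+1$ with $i<k<p$. Note that $\eps_k(\alpha)>0$.

\noindent{\bf Case (E2):} Here $g_i=g_{i+1}=g_j=g_{j+1}=0$. We have $x_i=x_{i+1}=x'_{i+1}\geq1$, so $b=i>a$. It follows that $y'_j=y'_{j+1}=1$. If $\beta'$ were of leg type then, $j$ being heavy, its exceptional gap would be at $j+p$ or $j+1+p$. One of $y'_j$ and $y'_{j+1}$ would then be at most $0$. So $\beta'$ is of arm type.

\noindent{\bf Case (E1):} Each of $(g_i,g_{i+1})$ and $(g_j,g_{j+1})$ is $(0,1)$ or $(-1,0)$. As $g_i=x'_i\geq0$, the first is $(0,1)$. Since $\gamma$ rises from $M-1$ to $M$ only once, either $j=i$, or $j>i$ and $g_j=-1$. In the latter case $a<b$ and $y'_j=2$, so $\beta'$ is of arm type.

Suppose that $j=i$. Then $y'_{i+1}=-1$, so $\beta'$ is of leg type with its exceptional gap at $i+1+p$. The residue $k$ is not blocked, so $\eta_k=2$ by Lemma \ref{norm}(i). Hence $N\leq k<p$, and so $g_{k+1}=0$. By Lemma \ref{thin}(i), the left-hand end of the window of $\beta$ is congruent to $k+1$ and is a bead of the core of $\beta$. As $y'=y$ at this position, it is also the leftmost bead of $\beta'$.

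Obtain $\sigma$ from the core of $\beta$ by moving $i+1+p$ to $i+1$. Then $\sigma$ is in the block of $\beta$. It has the same leftmost bead and rightmost gap as $\beta'$, and so the same first row and first column. By Lemma \ref{rows}(i) the first column of $\beta^-$ is longer than this, so $\beta^-\lhd\sigma$ and hence $\beta\unlhd\sigma$. But then $\beta_1\leq\beta'_1$, contrary to the same lemma. So $j\neq i$.

In both cases we now know that $a<b$ and that $\beta'$ is of arm type. Its outlier is in column $j$, and $\beta$ has an outlier in some column $k'<j$, with $\eps_{k'}(\beta)>0$.

Finally, suppose that $k\in S$. Then $\xi_k=0$ as $k>a$, so $s_k(\alpha)=(1,1)$. If $k$ is not blocked then Lemma \ref{free} gives $\eta_k\geq2$, whereas $\eta\leq0$ on $S$. If $k$ is blocked then $k=b$, so $\eps_k(\beta)>0$ and $e_k(\lambda)+f_k(\lambda)\geq2$. This is impossible, as $e_k(\mu)+f_k(\mu)=3$ by the table. So $k\geq N$. The mirror image of this argument shows that $k'<1$.
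\end{proof}

We will exclude this last configuration by counting degrees. The description given by (\ref{xy}) and Lemma \ref{shape} is symmetric in the two components, and exchanging them interchanges $N-a$ and $b$. We have no further use for the minimality of $|\alpha|$. So, putting $\ell=N-a$, we may assume that $2\leq\ell\leq b$.

Slide the beads of $\alpha$ at $a+1,\ldots,N$ to the positions $1,\ldots,\ell$. Call the result $\alpha^\flat$, and put $\lambda^\flat=(\alpha^\flat,\beta)$. We recover $\alpha$ from $\alpha^\flat$ by adding boxes in $\ell$ \emph{sweeps}, with residues
$$(\ell,\ell+1,\ldots,N-1),\quad(\ell-1,\ldots,N-2),\quad\ldots,\quad(1,2,\ldots,a).$$
At each step the box to be added is the only addable or removable box of its residue, so these steps are crystal operators. Let $F$ be the composite of the operators $F_c$ taken in this order.

\begin{prop}\label{degree}
The coefficient of $\mu$ in $FG_q(\lambda^\flat)$ is divisible by $q^M$ in $\NN[q]$.
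\end{prop}

\begin{proof}
Let $\nu=(\sigma,\tau)$ be a term of $G_q(\lambda^\flat)$ from which $F$ can produce $\mu$. The operator $F$ moves beads only inside the translates of $\{1,\ldots,N\}$ by multiples of $p$. So $\sigma$ and $\tau$ are of arm type, with outliers in the columns $1,\ldots,N$. We call these the \emph{first} and \emph{second} outlier. The only other beads that can move are those at positions $1,\ldots,N$ of the two components, which we call $\alpha$-beads and $\beta$-beads.

We begin by finding $\nu$. By minimality $G(\lambda^\flat)=P(\lambda^\flat)$, so Proposition \ref{adj}(i) applies. The vector $\gamma^\flat=m(\alpha^\flat)-m(\sigma)$ is therefore non-negative, and it is supported on $S$. Let $\kappa$ be the core of $\alpha^\flat$. Its top beads in $\{1,\ldots,N\}$ are $1,\ldots,\ell$, and $\alpha^\flat=\kappa^{u}$ for some $u>N$. Hence if $(\alpha^\flat)^-$ has an outlier in the columns $1,\ldots,N$, then it is in column $\ell$. In the same way, if $\beta^-$ has an outlier in these columns then it is in column $1$.

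If $\gamma^\flat=0$ then $\nu=((\alpha^\flat)^-,\beta^-)$, which has coefficient $q^2$ by Proposition \ref{adj}(ii).

If $\gamma^\flat\neq0$ then (\ref{wt}) gives $w(\sigma)=1-\gamma^\flat_\ell-Q(\gamma^\flat)$. So $\sigma$ is a core, and $\gamma^\flat$ is the characteristic function of an interval $\{c,\ldots,c'-1\}$ not containing $\ell$. As $\sigma$ is of arm type, its sequence $x$ is non-negative on the window, which forces $c'\leq\ell\leq b$. Then $\eta\cdot\gamma^\flat=0$, so $\tau$ is also a core. Lemma \ref{contain} and its mirror image now show that $c'=\ell$ and $c=1$.

Thus in $\nu$ the $\alpha$-beads are at $1,\ldots,\ell-1$ and the $\beta$-beads at $2,\ldots,b$, and there are two possibilities:
\begin{enumerate}
\item[(a)] the first outlier is in column $\ell$ and the second in column $1$, with $Q(\gamma^\flat)=0$ and coefficient $q^2$;
\item[(b)] the first outlier is in column $1$ and the second in column $\ell$, with $Q(\gamma^\flat)=1$ and coefficient in $q\NN[q]$.
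\end{enumerate}

Consider a sequence of moves from $\nu$ to $\mu$. We split the degree of each move into an \emph{internal} part, coming from its own component, and an \emph{external} part, coming from the other. At any stage let $\tilde\gamma$ be the difference between the residue vectors of the current partition on the way from $\alpha^\flat$ to $\alpha$ and the current first component. A move in the first component has external degree $0$ and leaves $\tilde\gamma$ unchanged. A move of residue $c$ in the second component increases $\tilde\gamma_c$ by one. By (\ref{shift}) its external degree is $1+(C\tilde\gamma)_c$, which is exactly the resulting change in $Q(\tilde\gamma)$. So the external degrees add up to
$$Q(\gamma)-Q(\gamma^\flat)=M-Q(\gamma^\flat).$$

Moves of the first outlier and of the $\beta$-beads have internal degree $0$. A move of an $\alpha$-bead has internal degree $1$ if it leaves the column of the first outlier, $-1$ if it enters that column, and $0$ otherwise. A move of the second outlier from column $c$ has internal degree equal to the number of $\beta$-beads at $c$ minus the number at $c+1$.

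In the first sweep, only the outlier which starts in column $\ell$ can make the moves of residues $\ell,\ldots,b-1$. So it reaches column $b$ before anything else moves. The residue $1$ occurs only at the start of the last sweep. So the moves of the outlier which starts in column $1$ form an initial segment of that sweep.

In case (a) the moves of the second outlier are consecutive, so their internal degrees telescope to at least $-1$. The first outlier ends in column $i+1\leq b+1$. While it stays in a column $c$, the moves of $\alpha$-beads contribute the number of $\alpha$-beads at $c$ at the start of this period minus the number at the end. For $c=b$ this is at least $-1$. Column $b+1$ is reached only in case (E2). There $x'_{b+1}=1$, so there is no $\alpha$-bead at $b+1$ at the end, and the contribution is at least $0$. Including the coefficient of $\nu$, the total degree is at least $2+M-1-1=M$.

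In case (b) the first outlier must reach column $i+1\geq a+1$ within the last sweep. So it makes every move of that sweep, and $i=a$. We are thus in case (E1), and the second outlier ends in column $j=b$. Its moves all take place while the $\beta$-beads fill $2,\ldots,b$. The moves of $\alpha$-beads all have residue at least $2$, and take place while the first outlier is in column $1$. So every internal degree is zero, and the total degree is at least $1+(M-1)=M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The vector $FP(\lambda^\flat)$ is a non-negative combination of the $P(\nu)$. Its terms of largest size form the product of $P(\beta)$ with the vector obtained from $P(\alpha^\flat)$ by adding boxes of the given residues. The latter has $P(\alpha)$ as a summand, since $\alpha$ is reached from $\alpha^\flat$ by the corresponding crystal operators. By Proposition \ref{adj}(ii), $P(\lambda)$ is a summand of $FP(\lambda^\flat)$.

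By minimality $P(\lambda^\flat)=G(\lambda^\flat)$. Write $FG_q(\lambda^\flat)=\sum_\nu c_\nu(q)G_q(\nu)$. Then $c_\mu(1)\geq A_{\lambda\mu}>0$, so by Theorem \ref{pos} the Laurent polynomial $c_\mu(q)$ has a term of degree at most $0$. All the coefficients involved are non-negative, so the coefficient of $\mu$ in $FG_q(\lambda^\flat)$ also has such a term. This contradicts Proposition \ref{degree}, and so there is no counterexample.
\end{proof}

\section{Tilting modules and the range of the theorem}\label{last}

We now drop the assumption that $n$ is large. Thinness does not depend on $\delta$, so Theorem \ref{main} gives tilting characters in every rank.

\begin{cor}\label{tilt}
Let $p\geq5$, and let $\lambda$ be a thin regular bipartition with at most $n$ parts in total. Then the $\GL_n$-module $T(\lambda)$ has the same character as $T_\zeta(\lambda)$.
\end{cor}

\begin{proof}
Put $r=|\alpha|$ and $s=|\beta|$, and lift a primitive idempotent of $B_{r,s}(n)$ belonging to $L(\lambda)$ as in Section \ref{basics}. As $P(\lambda)=G(\lambda)$, the lift is primitive in characteristic zero. The images of the two idempotents on mixed tensor space have the same character, and by \cite{DDS} each is zero or an indecomposable tilting module.

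For a dominant weight $\mu\geq\lambda$ of mixed tensor space, the weight space is the outer product of the Young permutation modules for $\alpha'$ and $\beta'$. Hence the idempotent has rank one on it if $\mu=\lambda$, and rank zero otherwise. So the two images are $T(\lambda)$ and $T_\zeta(\lambda)$.
\end{proof}

\begin{example}
The decomposition numbers in Theorem \ref{main} can exceed one. Take $\delta=0$, with $\alpha=\beta=(p+1,3)$ and $\alpha'=\beta'=(p-1,1)$. The diagrams of $\lambda$ and $\mu$ differ in four beads, which lie in four different translates of $\{-1,0,1,2\}$. All other translates of this interval are full or empty. So $d_{\lambda\mu}(q)$ can be computed in the fourth tensor power of the natural $U_q(\mathfrak{gl}_4)$-module (see \cite{CT}), where $\lambda$ and $\mu$ correspond to the permutations $3412$ and $1234$. This gives $d_{\lambda\mu}(q)=q^2+q^4$, and hence $D_{\lambda\mu}=2$ for $B_{p+4,p+4}(0)$.
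\end{example}

\begin{prop}
For $p=2$ and $p=3$ the formula $D_{\lambda\mu}=d_{\lambda\mu}(1)$ fails for some $r,s<2p$.
\end{prop}

\begin{proof}
The proof of Corollary \ref{tilt} applies for any $p$ once $P(\lambda)=G(\lambda)$, so it is enough to contradict its conclusion. We use the tensor product formulas for tilting modules \cite{D1,A}. For $p=n=3$ and $\lambda=((5),(5))$ the highest weight is $(2,0,-2)+3(1,0,-1)$. Then $T(\lambda)$ has dimension $27\cdot9$, while $T_\zeta(\lambda)$ has dimension $27\cdot8$. For $p=n=2$ and $\lambda=((2),(3))$ the highest weight is $(0,-1)+2(1,-1)$, and the two dimensions are $2\cdot4$ and $2\cdot3$.
\end{proof}

\begin{rem}
Some restriction on $\lambda$ is needed for large $p$ as well. Williamson \cite{W} has shown that James' conjecture fails for infinitely many primes $p$ in degree $r=p\binom{l}{2}$ with $l=O(\log p)$. For these primes our formula fails for $B_{r,0}(\delta)$. So the least value of $\max(r,s)$ at which it fails is at least $2p$ for every $p\geq5$, and is $O(p\log^2p)$ for infinitely many $p$. We have not closed this gap. The bound in Proposition \ref{key} has no room to spare, and a further idea would be needed to answer the following.
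\end{rem}

\begin{qn}
Fix $k>2$. Is it true for all sufficiently large $p$ that $D_{\lambda\mu}=d_{\lambda\mu}(1)$ whenever $r,s<kp$?
\end{qn}

\begin{thebibliography}{CDDM}

\bibitem[A]{A} H.~H. Andersen, \emph{Tensor products of quantized tilting modules}, Comm. Math. Phys. \textbf{149} (1992).

\bibitem[BCH]{BCH} G.~Benkart, M.~Chakrabarti, T.~Halverson, R.~Leduc, C.~Lee, and J.~Stroomer, \emph{Tensor product representations of general linear groups and their connections with Brauer algebras}, J. Algebra \textbf{166} (1994).

\bibitem[B]{B} J.~Brundan, \emph{Representations of the oriented skein category}, arXiv:1712.08953.

\bibitem[BS]{BS} J.~Brundan and C.~Stroppel, \emph{Gradings on walled Brauer algebras and Khovanov's arc algebra}, Adv. Math. \textbf{231} (2012).

\bibitem[CMT]{CMT} J.~Chuang, H.~Miyachi, and K.~M. Tan, \emph{Row and column removal in the $q$-deformed Fock space}, J. Algebra \textbf{254} (2002).

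\bibitem[CR]{CR} J.~Chuang and R.~Rouquier, \emph{Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. \textbf{167} (2008).

\bibitem[CT]{CT} J.~Chuang and K.~M. Tan, \emph{Canonical bases for Fock spaces and tensor products}, arXiv:1503.03616.

\bibitem[CD]{CD} A.~Cox and M.~De~Visscher, \emph{Diagrammatic Kazhdan-Lusztig theory for the (walled) Brauer algebra}, J. Algebra \textbf{340} (2011).

\bibitem[CDDM]{CDDM} A.~Cox, M.~De~Visscher, S.~Doty, and P.~Martin, \emph{On the blocks of the walled Brauer algebra}, J. Algebra \textbf{320} (2008).

\bibitem[DDS]{DDS} R.~Dipper, S.~Doty, and F.~Stoll, \emph{The quantized walled Brauer algebra and mixed tensor space}, arXiv:0806.0264.

\bibitem[D1]{D1} S.~Donkin, \emph{On tilting modules for algebraic groups}, Math. Z. \textbf{212} (1993).

\bibitem[D2]{D2} S.~Donkin, \emph{The $q$-Schur algebra}, LMS Lecture Note Series 253, Cambridge University Press, 1998.

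\bibitem[F]{F} M.~Fayers, \emph{Decomposition numbers for weight three blocks of symmetric groups and Iwahori-Hecke algebras}, Trans. Amer. Math. Soc. \textbf{360} (2008).

\bibitem[FT]{FT} M.~Fayers and K.~M. Tan, \emph{Adjustment matrices for weight three blocks of Iwahori-Hecke algebras}, J. Algebra \textbf{306} (2006).

\bibitem[GRS]{GRS} M.~Gao, H.~Rui, and L.~Song, \emph{Representations of cyclotomic oriented Brauer categories}, arXiv:2102.06918.

\bibitem[JK]{JK} G.~James and A.~Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

\bibitem[K]{K} A.~Kleshchev, \emph{Linear and projective representations of symmetric groups}, Cambridge University Press, 2005.

\bibitem[Ko]{Ko} K.~Koike, \emph{On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters}, Adv. Math. \textbf{74} (1989).

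\bibitem[LT]{LT} B.~Leclerc and J.-Y. Thibon, \emph{Canonical bases of $q$-deformed Fock spaces}, Internat. Math. Res. Notices (1996).

\bibitem[LiT]{LiT} H.~Li and R.~Tange, \emph{A combinatorial translation principle and diagram combinatorics for the symplectic group}, arXiv:2011.03606.

\bibitem[LW]{LW} I.~Losev and B.~Webster, \emph{On uniqueness of tensor products of irreducible categorifications}, Selecta Math. \textbf{21} (2015).

\bibitem[M]{M} P.~Martin, \emph{The decomposition matrices of the Brauer algebra over the complex field}, Trans. Amer. Math. Soc. \textbf{367} (2015).

\bibitem[Ri]{Ri} M.~Richards, \emph{Some decomposition numbers for Hecke algebras of general linear groups}, Math. Proc. Cambridge Philos. Soc. \textbf{119} (1996).

\bibitem[RW]{RW} S.~Riche and G.~Williamson, \emph{Smith-Treumann theory and the linkage principle}, Publ. Math. IH\'ES \textbf{136} (2022).

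\bibitem[RS]{RS} H.~Rui and L.~Song, \emph{Decomposition numbers of quantized walled Brauer algebras}, arXiv:1403.7740.

\bibitem[Sc]{Sc} O.~Schiffmann, \emph{The Hall algebra of a cyclic quiver and canonical bases of Fock spaces}, Internat. Math. Res. Notices (2000).

\bibitem[Sh]{Sh} A.~Shalile, \emph{Decomposition numbers of Brauer algebras in non-dividing characteristic}, J. Algebra \textbf{423} (2015).

\bibitem[T]{T} R.~Tange, \emph{A combinatorial translation principle and diagram combinatorics for the general linear group}, arXiv:2011.05564.

\bibitem[Tu]{Tu} V.~Turaev, \emph{Operator invariants of tangles, and $R$-matrices}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{53} (1989).

\bibitem[VV]{VV} M.~Varagnolo and E.~Vasserot, \emph{On the decomposition matrices of the quantized Schur algebra}, Duke Math. J. \textbf{100} (1999).

\bibitem[W]{W} G.~Williamson, \emph{Schubert calculus and torsion explosion}, with a joint appendix with A.~Kontorovich and P.~J. McNamara, J. Amer. Math. Soc. \textbf{30} (2017).

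\end{thebibliography}

\end{document}
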